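\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\CZ}{\textsc{cz}}
\newcommand{\CNOT}{\textsc{cnot}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Planar-network approach to fault-tolerant quantum communication with optimal overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a layered scheme for quantum communication over a planar network of noisy nodes of fixed size. In a time independent of the distance, a strip of length $R$ and width $(1+\epsilon)k+O(\log R)$ creates $k$ Bell pairs between its ends, up to a known Pauli correction. Each pair has infidelity proportional to the physical error rate, provided that this rate is below a threshold depending only on $\epsilon$. The width is optimal up to a constant factor, even among networks with perfect local operations. Earlier constant-time schemes with nodes of fixed size use a cross-section of order $\log^2R$ per pair in three dimensions, or polylogarithmic per pair in two. With multiplexing, purification, and sufficiently accurate local gates, any photon loss below 100\% and any link fidelity above $1/2$ are tolerated.
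\end{abstract}

\maketitle

\section{Introduction}

A quantum network has to deliver entanglement over distances at which a photon sent directly would almost never arrive. Repeaters deal with loss by working over short links \cite{Briegel}, but their own gates and memories are noisy. A scalable scheme should use nodes whose size, accuracy, and storage time need not improve with distance. It should also use as few of them as possible.

Stephens, Huang, Nemoto, and Munro met the first requirement with three layers \cite{Stephens}: multiplexing against loss, purification against link errors, and a three-dimensional cluster state \cite{RBH} against whatever remains. Their simulations indicate a tolerance of 80\% loss, 10\% link error, and 0.1\% gate error. The price is the cross-section of the network. Each logical qubit occupies of order $d^2$ parallel lines of nodes, and the code distance $d$ grows as $\log R$ for lines of $R$ nodes.

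Here we keep the first two layers and replace the third. We prove that a planar strip of width
\begin{equation}
W\le(1+\epsilon)k+c\left\lceil\frac{\log R}{\log(1/p)}\right\rceil
\label{eq:main}
\end{equation}
delivers $k$ pairs in constant time, each with infidelity at most $cp$. The error rate $p$ must lie below a threshold, and both the threshold and $c$ depend only on $\epsilon>0$. Neither term can be improved by more than a constant factor. The scheme combines a hierarchy of error-detecting codes with a random outer code. The hierarchy limits the \emph{number} of relevant faults of weight $w$ to $2^{O(w)}$ per cycle. The outer code is operated so that the effect of any small fault is statistically independent of the code. Then $O(w)$ parity checks detect all these faults, however many qubits each one corrupts.

Cluster-state repeaters were also proposed by Li {\it et al.} \cite{Li}. Choe and K\"onig proved a threshold for the three-dimensional scheme with $\Theta(\log^2R)$ qubits per cross-section, and a lower bound of $\Omega(\log R)$ \cite{Choe}. The closest work is that of Harley and K\"onig \cite{Harley}, who developed a suggestion of Perseguers {\it et al.} \cite{Perseguers} to obtain one pair from a planar strip of width $\mathrm{poly}(\log R)$. Equation~(\ref{eq:main}) attains the lower bound in the plane, and each further pair costs only $1+\epsilon$ rows on average. The constant-rate repeaters of Refs.~\cite{Zwerger,Shi} rely on large code blocks inside each station. For storage over $R$ time steps, the scaling $k+\log R$ is known with ideal recovery \cite{Bharti1} or long-range gates \cite{Bharti2}. On a line of $N$ qubits, Gidney and Bergamaschi obtained a rate above $1/20$ with logical error $\exp[-\exp(\Omega(\log^{1/3}N))]$ per cycle \cite{Gidney}. The line circuit underlying our scheme has rate at least $1/(1+\epsilon)$ and logical error $p^{\Omega(N)}$ per cycle.

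We borrow several ideas. The exchange of time for a spatial direction is from Refs.~\cite{Perseguers,Harley}. Concatenation with rates tending to one is from Refs.~\cite{Yamasaki,Gidney}, concatenated error detection from Ref.~\cite{Knill}, and level reduction from Ref.~\cite{AGP}. The random checks are a form of hashing \cite{BDSW}, and the random factorization of a group element is Kilian's \cite{Kilian}. Our analysis of minimum-weight decoding follows Refs.~\cite{Dennis,Kovalev,Gottesman}.

Section~\ref{ED} describes the links and shows how the network executes a one-dimensional circuit. Section~\ref{EC} constructs that circuit, Sec.~\ref{PO} proves Eq.~(\ref{eq:main}) and its converse, and Sec.~\ref{NR} lists what is required of a node.

\section{Entanglement distribution}
\label{ED}

Consider a square grid of nodes with $W$ rows and $R$ columns. In one \emph{round}, each link between neighbors supplies at most one Bell pair. Every node then applies a fixed Clifford circuit of bounded depth and measures its qubits, except for the output qubits in the first and last columns. The outcomes determine a Pauli correction, which may be tracked in software. Classical processing is noiseless.

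Noise is local stochastic with strength $p$. That is, there is a random set of faulty nodes, and any given $m$ nodes are all faulty with probability at most $p^m$. Faulty nodes may suffer arbitrary joint errors on their qubits and outcomes. An error on a Bell pair is equivalent to an operator on one half, so each node is held responsible for the links to its right and above it.

Multiplexing \cite{Munro} and purification bring lossy links into this model. Suppose that independent attempts succeed, with a herald, with probability $\eta>0$ and give pairs of fidelity $F>1/2$. With perfect gates, the recurrence protocol of Ref.~\cite{BBPSSW} turns two such pairs, with positive probability, into a Werner pair of fidelity
\begin{equation}
F'=\frac{F^2+(1-F)^2/9}{F^2+2F(1-F)/3+5(1-F)^2/9},
\end{equation}
and the iterates converge to one. Hence a number of attempts and purification steps depending only on $\eta$, $F$, and $p$ yields a correct pair except with probability $p/4$. A missing pair is replaced by an arbitrary state and counted as an error. Now let local operations fail independently with probability $p_{\rm local}$. A node and its two links involve boundedly many operations, so for small enough $p_{\rm local}$ the chance that any of them fails is at most $p/2$. Nodes are then faulty independently with probability at most $p$. None of these requirements depends on $R$ or $k$.

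The network will execute a \emph{line circuit}. This is a sequence of layers acting on a row of registers of $\kappa$ qubits each. A layer partitions the row into single registers and neighboring pairs, called \emph{locations}. The partitions form the \emph{layout}. Each location applies one elementary operation: the identity, a single-qubit Clifford gate, a \CZ\ gate on neighboring qubits, or a measurement of one qubit. Measurements are in the $Z$ basis and reset the qubit to $|0\rangle$. A \emph{wire} carries a register between consecutive locations, into the first layer, or out of the last. Each location touches at most four wires, and two locations are adjacent if they share one.

Some qubits are designated as data, and some parities of outcomes as \emph{detectors}. We call the circuit a \emph{memory} if it has two properties:
\begin{itemize}
\item[(M1)] If the non-data qubits start in $|0\rangle$, every outcome is $0$ and any state of the data is returned unchanged.
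\item[(M2)] A Pauli error on the input wires flips no detector and reaches the output as its restriction to the data.
\end{itemize}
Given (M1), property (M2) holds if every non-data qubit is first measured and that outcome is ignored.

A \emph{pattern} $f$ assigns a Pauli operator to each wire. We ignore phases and write patterns additively. In a memory, the flipped detectors $\sigma(f)$ and the output error on the data $\lambda(f)$ are linear in $f$. A \emph{fault} is a pair $(\Omega,f)$, where $\Omega$ is a set of locations and $f$ vanishes on wires that do not touch $\Omega$. Its weight is $|\Omega|$, and it is \emph{undetected} if $\sigma(f)=0$.

Different connected components of $\Omega$ touch different wires, so a fault can be restricted to any union of components. An undetected fault is \emph{primitive} if $\lambda(f)\ne0$ and no restriction to a nonempty proper union of components is undetected. By repeated splitting, every undetected fault is a sum of undetected restrictions to disjoint unions of components, each of which is primitive or has $\lambda=0$.

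\begin{lemma}\label{lem:unroll}
A memory with $\kappa=1$, $N$ qubits, and $D\ge2$ layers can be applied to halves of Bell pairs in one round of an $N\times R$ network with three qubits per node, whenever $D\le R-2\le2D$. Pauli errors at faulty nodes give a fault $(\cF,f^*)$, where $\cF$ depends only on the set of faulty nodes and $\Pr[Y\subseteq\cF]\le(6p)^{|Y|}$ for every set $Y$ of locations.
\end{lemma}

\begin{proof}
The first column keeps its halves of the pairs in the data rows and measures the others in the $Z$ basis. The last column holds the output. Give each layer a column, and follow $R-2-D$ of these by an extra column that applies the identity.

A node applies its gate to its half of the pair on its left. It then teleports this qubit onward by a Bell measurement with its half of the pair on its right. A \CZ\ gate consumes one vertical pair \cite{GC,Eisert}. For a measurement, the node instead measures both horizontal halves in the $Z$ basis. Each step has the intended action up to a Pauli operator determined by the outcomes. Because the circuit is Clifford, these operators can be accounted for afterwards, so all nodes act simultaneously.

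Assign to each location its own nodes, those of the following extra column, and those of an end column if it is in the first or last layer. These groups are disjoint and have at most six nodes. Pauli errors and flipped outcomes in a group amount to Pauli errors on the wires of its location. Let $\cF$ consist of the locations whose groups contain a faulty node, and apply the union bound.
\end{proof}

\section{Concatenated error detection}
\label{EC}

\subsection{Operations on an encoded block}
\label{cells}

A \emph{block} consists of a logical part $L$, a syndrome part $S$ of $r$ qubits, and an ancilla $A=A_0A_1$, where $A_0$ has $r$ qubits and $A_1$ has one. It occupies a whole number of registers. Its ideal states are $\cU|\psi\rangle_L|0\rangle_S|0\rangle_A$, with $\cU=U\otimes B$. Here $U$ is a uniformly random Clifford operator on $LS$, and $B$ is a \CNOT\ circuit on $A$ given by an independent, uniformly random invertible binary matrix. All random choices are made once, when the circuit is designed.

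Let $g$ be an elementary operation on the logical parts of one block or two neighboring blocks. Define a unitary $G$ that swaps $S$ with $A_0$ in each block. If $g$ is a gate, $G$ also applies $g$. If $g$ is a measurement, $G$ also swaps the qubit to be measured with $A_1$ of its block. The \emph{cell} for $g$ has three stages:
\begin{enumerate}
\item Measure all ancilla qubits.
\item Apply $\bar G=\cU G\,\cU^{-1}$, with $\cU$ acting on each block.
\item Measure all ancilla qubits again.
\end{enumerate}
Multiply each string of $r+1$ outcomes by $B^{-1}$. If $g$ is a measurement, the relevant $A_1$ bit of the third stage is its outcome. All other bits are \emph{local detectors}.

We also use two \emph{terminal cells}. The encoding cell measures the non-data qubits of a block, ignores the outcomes, and applies $\cU$. The unencoding cell applies $\cU^{-1}$ and measures $S$ and $A$, with all outcomes serving as local detectors.

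To carry out the second stage, we choose a uniformly random factorization into Clifford operators,
\begin{equation}
\bar G=M_{t+1}\cdots M_2M_1.
\label{eq:factor}
\end{equation}
For fixed $\bar G$, any values of $t$ of the factors determine the remaining one uniquely. Thus \emph{any $t$ factors are jointly independent of $\cU$}.

Each factor is compiled separately, by a rule that depends only on that factor. A Clifford operator on $n$ qubits needs $O(n^2)$ one- and two-qubit gates \cite{AG}, and hence $O(n^3)$ elementary operations. We place these one at a time in a fixed brickwork layout. After padding with identities, a cell has $O(tn^3)$ layers, $O(tn^4)$ locations, and a layout independent of $g$ and of the random choices. All cells used at one level, including the terminal cells, are padded to a common depth.

We need two facts about errors in a cell.

{\it Propagation.} Describe a Pauli error $P$ between cells by $\cU^{-1}P\cU$. Its $Z$ parts on $S$ and $A$ act on $|0\rangle$ and have no effect. An error-free cell reveals the $X$ part on $A$ in its first stage and the $X$ part on $S$ in its third. It does so separately for each block, and it clears both parts. The error on $L$ propagates as it would through $g$ and flips no local detector. By linearity, errors arising within a cell therefore have only the following consequences:
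\begin{itemize}
\item They flip local detectors of that cell and, on each of its blocks, of the next cell.
\item They add a Pauli error to the logical output and may flip the outcome of $g$. Such a flip is equivalent to a logical $X$ error just before $g$.
\end{itemize}
The same holds for terminal cells. We call the second item the \emph{logical image} of the errors.

{\it Normal form.} Suppose that the errors in a nonterminal cell lie on wires of locations outside the factor $M_i$. Move errors in earlier factors backward and errors in later factors forward. The result is a Pauli operator $P^-$ just before $\bar G$ and another, $P^+$, just after it. There may also be errors $Q^-$ and $Q^+$ on the ancillas, before their first measurement and after their second. These four operators are determined by the errors and the factors other than $M_i$.

\subsection{Inner codes}

Let $\cC'$ be a memory with registers of $\kappa'$ qubits. We build a memory $\cC$ with registers of $\kappa$ qubits by making each register of $\cC'$ the logical part of a block. Each location is replaced by its cell, called a \emph{main cell}. Each internal wire is replaced by two consecutive one-block identity cells, and each input or output wire by a terminal cell. The data are unchanged. The detectors are the local detectors together with those of $\cC'$. Property (M1) is inherited from $\cC'$, and the encoding cells ensure (M2).

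Fix a large odd integer $b$ and put $\kappa_j=b^{j(j+3)/2}$. At level $j\ge0$ we take $t=1$ in Eq.~(\ref{eq:factor}) and
\begin{equation}
\kappa=\kappa_j,\quad \kappa'=\kappa_{j+1}=b^{j+2}\kappa_j,\quad 2r+1=b\kappa_j .
\end{equation}
This level multiplies the number of qubits by $1+b^{-j-1}$.

\begin{lemma}\label{lem:single}
If $b$ is large enough, then at every level one can fix $\cU$ and one cell for each operation so that the following holds. A pattern on the wires of a single location in a nonterminal cell either flips a local detector or has $\sigma=0$ and $\lambda=0$.
\end{lemma}

\begin{proof}
Fix the operation, location, and pattern. The location avoids one of the two factors. The normal form is therefore independent of $\cU$, and at most one of $P^\pm$ is nontrivial. An $X$ part in $Q^\pm$ is revealed by the next ancilla measurement. Products of $Z$ operators on ancillas have no effect, since these qubits are ideally in $|0\rangle$ outside the second stage.

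In the remaining case, on some block, $P^\pm$ has a nonidentity part $E$ on $LS$ or a nonzero $X$ part $a$ on $A$. The operator $U^{-1}EU$ is a uniform nonidentity Pauli operator, so its $X$ part on $S$ vanishes with probability less than $2^{-r}$. Likewise, $B^{-1}a$ vanishes on $A_0$ with probability $1/(2^{r+1}-1)\le2^{-r}$. The parts on $S$ and $A_0$ are read by different detectors, one in this cell and one in the next, so they cannot cancel.

There are $O(\kappa')$ operations, $O(\kappa'^4)$ locations per cell, and at most $2^{8\kappa}$ patterns per location. Since $\kappa'\le(b\kappa)^2$, the probability of any exception is
\begin{equation}
O(\kappa'^5)\,2^{8\kappa-r}=O\big((b\kappa)^{10}\,2^{-b\kappa/4}\big)
\end{equation}
for $b\ge33$. For large $b$ this is below $1/2$ for every $\kappa\ge1$.
\end{proof}

From now on the inner cells are fixed in this way. We map any fault $(\Omega,f)$ of $\cC$ to a fault $(\Omega',f')$ of $\cC'$. Charge the error on each wire to an endpoint in $\Omega$, the earlier if there is a choice. Let $f'$ be the sum of the logical images over all cells. Then $\lambda(f)=\lambda(f')$, and $f$ is undetected exactly when it flips no local detector and $f'$ is undetected.

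To form $\Omega'$, first take all locations whose main cells meet $\Omega$. Then, for each wire of $\cC'$ that touches none of these but whose cells meet $\Omega$, add its earliest endpoint. The set $\Omega'$ depends only on $\Omega$ and the layout. Conversely, $\Omega$ lies in the cells of the locations of $\Omega'$ and of their wires, which number at most $9|\Omega'|$.

\begin{lemma}\label{lem:reduce}
If $(\Omega,f)$ is primitive, one of the following holds:
\begin{itemize}
\item[(a)] $\Omega$ lies in one terminal cell, and $\lambda(f)$ acts only on the data of that block.
\item[(b)] $(\Omega',f')$ is primitive and $|\Omega'|\le|\Omega|/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Group the cells that meet $\Omega$ into connected \emph{clusters}, cells being adjacent if they share a wire. Each cluster contains a union of components of $\Omega$. A local detector depends only on its own cell and the preceding cell on the same block, and hence on at most one cluster. So no cluster by itself flips a local detector.

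Suppose that some cluster is a single terminal cell. Its image lies on an output wire of $\cC'$, or on an input wire where (M2) applies. In both cases it is undetected and affects only the data of one block. By primitivity the cluster contains all of $\Omega$, which gives (a).

Otherwise, every cluster contains at least two locations of $\Omega$. Indeed, a cluster with only one would have $\sigma=0$ and $\lambda=0$ by Lemma~\ref{lem:single}, contrary to primitivity. A cluster with $m\ge2$ main cells also contains both cells of at least $m-1$ wires, so it holds at least $3m-2\ge2m$ locations of $\Omega$. A cluster with $m$ main cells contributes at most $\max(m,1)$ locations to $\Omega'$. Therefore $|\Omega'|\le|\Omega|/2$.

The locations and wires of $\cC'$ represented in a cluster belong to or touch exactly one component of $\Omega'$. Assign the cluster to that component. Every component receives a cluster, and the restriction of $f'$ to a union of components is the image of the clusters assigned to it. An undetected restriction of $f'$ to a nonempty proper union would thus give one of $f$. Hence $(\Omega',f')$ is primitive.
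\end{proof}

\subsection{Outer code}

Put $V_j=c_0\kappa_{j+1}^5$. The absolute constant $c_0\ge1$ is chosen so that $V_j$ bounds the number of locations in any nine cells with at most $4\kappa_{j+1}$ qubits and $\kappa_{j+1}$ factors each. Since $\log V_j$ grows only quadratically in $j$, the constant
\begin{equation}
K=\prod_{j\ge0}(eV_j)^{2^{-j}}
\end{equation}
is finite. It depends only on $b$.

Now let $t$ be any positive integer. For the outer code, set
\begin{equation}
r=\lceil t\log_2(256K)\rceil+3,\qquad n_0=b(2r+1).
\label{eq:r}
\end{equation}
Let $\ell$ be the largest index with $\kappa_\ell\le n_0$, and let $n$ be the least multiple of $\kappa_\ell$ with $n\ge n_0$. Then $t<n\le\min(2n_0,\kappa_{\ell+1})$.

The outer circuit $\cC_\ell$ acts on one block of $n$ qubits, in registers of size $\kappa_\ell$. All $k_0=n-2r-1\ge(1-1/b)n$ of its logical qubits are data. It consists of an encoding cell, $T$ copies of one identity cell with $t+1$ factors, and an unencoding cell. Applying the inner levels $\ell-1,\ldots,0$ in turn gives memories $\cC_{\ell-1},\ldots,\cC_0$. The last has single-qubit registers, and its width is
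\begin{equation}
N\le n\,e^{1/(b-1)}\le(1+\epsilon)k_0
\label{eq:N}
\end{equation}
once $b$ is large enough in terms of $\epsilon$. We fix such a $b$, and implicit constants may now depend on it. In particular, $N=\Theta(t)$.

Take a primitive fault $(\Omega_0,f_0)$ of $\cC_0$ of weight $w$, and apply Lemma~\ref{lem:reduce} repeatedly. We obtain primitive faults $(\Omega_j,f_j)$ with $1\le|\Omega_j|\le w/2^j$, for $j=0,\ldots,h$. Either $\Omega_h$ lies in a terminal cell or $h=\ell$. All detectors of $\cC_\ell$ are local, so in the latter case primitivity allows only one cluster. This is a run of at most $w/2^\ell$ consecutive outer cells.

Call a set of $w$ locations of $\cC_0$ a \emph{bulk set} if its images obey $|\Omega_j|\le w/2^j$ for all $j\le\ell$ and the cells meeting $\Omega_\ell$ form a run of nonterminal cells. This condition involves only the layout. A primitive fault whose set is not a bulk set is a \emph{boundary fault}.

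\begin{lemma}\label{lem:count}
At most $K^w$ bulk sets of size $w$ have a run starting at a given cell. The boundary faults of weight $w$ that corrupt a given data qubit have at most $(2K)^w$ distinct sets $\Omega_0$.
\end{lemma}

\begin{proof}
For $V\ge1$, the number of subsets of size at most $u$ in a set of $m\le Vu$ elements is at most
\begin{equation}
\sum_s\binom ms V^{u-s}=V^u(1+1/V)^m\le(eV)^u .
\end{equation}
Given $\Omega_{j+1}$, the set $\Omega_j$ lies in a known set of at most $V_jw/2^j$ locations. The same is true of $\Omega_h$ once we specify its terminal cell or one end of its run. Taking $u=w/2^j$ at each level gives at most $\prod_j(eV_j)^{w/2^j}\le K^w$ possibilities.

For a boundary fault, $\Omega_h$ meets a terminal cell of the block that carries the given qubit. There are two such cells at each level, and $2^h\le w$. This leaves at most $2w\le2^w$ choices of cell.
\end{proof}

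A fault of small weight can corrupt an entire register of $\cC_\ell$, so the distance of the outer code is of no direct use. The next lemma uses the count instead.

\begin{lemma}\label{lem:distance}
With probability at least $1/2$ over the outer encoding and factors, no undetected fault on a bulk set of size at most $t$ has $\lambda\ne0$.
\end{lemma}

\begin{proof}
Number the outer cells $0,\ldots,T+1$. Cells $1,\ldots,T$ are identical, and the cell after a run reveals the $X$ parts on $S$ and $A$ whether or not it is terminal. We may therefore shift a fault by whole outer cells and assume that its run starts at cell 1. Fix such a bulk set $\Omega_0$, of size $w\le t$, and one of its at most $256^w$ patterns $f_0$.

The layout determines $\Omega_1,\ldots,\Omega_\ell$. Since $|\Omega_\ell|\le t$, there is an index $i$ such that no copy of $M_i$ meets $\Omega_\ell$. Condition on the other $t$ factors. The outer operators $U$ and $B$ remain uniform and independent.

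The operations at the locations of $\Omega_\ell$ are now fixed. Each location of $\Omega_j$ lies in the main cell of a location of $\Omega_{j+1}$, or in a cell that replaces a wire. Descending through the levels, we find that every inner cell meeting any $\Omega_j$ is fixed. Ascending again, we find that $f_1,\ldots,f_\ell$ are fixed. So are the normal forms $P^\pm_x,Q^\pm_x$ of $f_\ell$ in the outer cells $x=1,\ldots,T$. We set them to zero for $x=0$ and $x=T+1$.

For $0\le x\le T$, let $E_x$ be the part of $P_x^++P_{x+1}^-$ on $LS$. These qubits are idle between the two errors. If every $E_x$ is trivial, only ancilla errors remain. For an identity cell $G$ never couples $S$ or $A$ to $L$, so $\lambda=0$.

Otherwise, fix an $x$ with $E_x$ nontrivial, and let $a_x^\pm$ be the $X$ part of $P_x^\pm$ on $A$. The $r$ detectors that read the syndrome in cell $x+1$ all vanish only if
\begin{equation}
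\big[U^{-1}E_xU\big]_{X\text{ part on }S}
=\big[B^{-1}(a_x^-+a_{x+1}^+)\big]_{A_0}.
\end{equation}
The right side is independent of $U$, and $U^{-1}E_xU$ is a uniform nonidentity Pauli operator. The equality therefore has probability at most $2^{1-r}$. By Lemma~\ref{lem:count} and Eq.~(\ref{eq:r}), the probability of any exception is at most
\begin{equation}
\sum_{w=1}^t(256K)^w\,2^{1-r}\le(256K)^t\,2^{2-r}\le\frac12 .\qedhere
\end{equation}
\end{proof}

We fix an outer circuit with this property.

\section{Performance and overhead}
\label{PO}

We now run $\cC_0$ on the network. No errors are corrected along the way. From the observed detectors, the receiver finds a fault $(\hat\cF,\hat f)$ of least weight that would produce them, and applies $\lambda(\hat f)$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are $p_0,c>0$ with the following property. For all $0<p\le p_0$, $k\ge1$, and $R\ge2$, one round of a $W\times R$ network of three-qubit nodes, with $W$ satisfying Eq.~(\ref{eq:main}), creates $k$ pairs between the first and last columns. Under any local stochastic noise of strength $p$, each pair has Bell-state fidelity at least $1-cp$ after a Pauli correction computable in time $k\,\mathrm{poly}(R)$.
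\end{theorem}

\begin{proof}
Set
\begin{equation}
p_0=(96K^2)^{-2},\quad \theta=96K^2p,\quad
t=4\left\lceil\frac{\log R}{\log(1/p)}\right\rceil .
\end{equation}
Then $\theta\le\sqrt p\le1/2$ and $\theta^{t/2}\le1/R$.

{\it Size.} We use $\lceil k/k_0\rceil$ parallel copies of $\cC_0$. By Eq.~(\ref{eq:N}), their total width is at most $(1+\epsilon)k+N$, which gives Eq.~(\ref{eq:main}).

If cells at level $j$ have depth $\tau_j$, then $\cC_0$ has depth $D=(T+2)\Delta$, where $\Delta=\tau_\ell\prod_{j<\ell}3\tau_j$. Since $\log\tau_j=O((j+1)^2)$, $\ell=O(\sqrt{\log n})$, and $n=O(\log R)$,
\begin{equation}
\Delta=\exp[O(\log^{3/2}n)]=R^{o(1)},
\end{equation}
uniformly in $p\le p_0$. For $R$ above a constant $R_0$ we thus have $3\Delta\le R-2$. The choice $T+2=\lfloor(R-2)/\Delta\rfloor$ then meets the condition of Lemma~\ref{lem:unroll}. For $R\le R_0$, plain entanglement swapping along $k$ rows gives infidelity at most $R_0p$.

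{\it Fidelity.} Consider one copy, and suppose first that the errors are Pauli operators. The fault $(\cF\cup\hat\cF,f^*+\hat f)$ is undetected. If a given pair is corrupted after correction, this fault has a primitive restriction $(\Omega,f)$ that corrupts it.

The pattern $\hat f+f$ flips the same detectors as $\hat f$. It equals $f^*$ on wires touching $\Omega$ and $\hat f$ elsewhere, so it is a fault on $(\cF\cap\Omega)\cup(\hat\cF\setminus\Omega)$. Minimality gives $|\hat\cF\cap\Omega|\le|\cF\cap\Omega|$, and therefore
\begin{equation}
|\cF\cap\Omega|\ge|\Omega|/2 .
\label{eq:half}
\end{equation}

For a fixed set of size $w$, Eq.~(\ref{eq:half}) has probability at most $2^w(6p)^{\lceil w/2\rceil}$. By Lemmas~\ref{lem:count} and \ref{lem:distance}, the probability that it holds for any primitive fault corrupting the pair is at most
\begin{align}
&\sum_{w\ge1}(4K)^w(6p)^{\lceil w/2\rceil}
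+T\sum_{w>t}(2K)^w(6p)^{\lceil w/2\rceil}\nonumber\\
&\qquad\le4\theta+4T\theta^{t/2+1}\le8\theta .
\label{eq:fail}
\end{align}

The event just bounded depends only on which nodes are faulty. Outside it, every Pauli error on those nodes leaves the pair in the correct Bell state, for every measurement record. An arbitrary error is a linear combination of Pauli errors, so it does too. The infidelity is thus at most $8\theta=768K^2p$.

{\it Decoding.} A fault of least weight can be found by dynamic programming over the layers of $\cC_0$. The state after a layer is the accumulated Pauli error together with the partial parities of unfinished detectors. A transition selects locations in the next layer, at unit cost each, and inserts Pauli errors before and after them. It is allowed if every detector it completes has the observed value.

Each detector is local to a cell at some level and uses only outcomes obtained while that cell runs. A block has at most twice as many local detectors per cell as the qubits in its $S$ and $A$. Summed over all levels and blocks, these qubits number less than $N$. Hence at most $2N$ detectors are unfinished at once. There are $2^{O(N)}$ states and transitions per layer, so each copy takes time $2^{O(N)}\mathrm{poly}(R)=\mathrm{poly}(R)$.
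\end{proof}

The term $4\theta$ in Eq.~(\ref{eq:fail}) comes from the ends of the network. An error of order $p$ is unavoidable there, because the outputs are bare qubits. Suppose instead that the first and last $2\Delta$ layers are executed by ideal end stations, and that the decoder considers only faults between them. At each level $\Omega_j$ then stays within one layer of the noisy interval, so it never meets a terminal cell. Only the second term remains, and all $k_0$ pairs of a copy are exact except with probability $T p^{\Omega(N)}$.

The converse holds even with perfect nodes and unlimited time. Its first part is the cut argument behind the lower bounds of Refs.~\cite{Choe,Bharti1}, and its second is a standard entropy bound.

\begin{theorem}\label{thm:converse}
Let each horizontal link of a $W\times R$ network supply one Bell pair, fully depolarized independently with probability $0<p<1$. Suppose that arbitrary operations within columns and classical communication produce $k$ end-to-end pairs, each of fidelity at least $1-\gamma\ge3/4$. Then
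\begin{equation}
W\ge\max\left\{\frac{\log(R-1)}{\log(1/p)},\;k\,[1-H(\gamma)-\gamma\log_23]\right\},
\end{equation}
where $H$ is the binary entropy.
\end{theorem}

\begin{proof}
If all $W$ links between two neighboring columns are depolarized, the output is separable and each pair has fidelity at most $1/2$. Hence $(1-p^W)^{R-1}\ge1/2$, so $(R-1)p^W\le\ln2<1$.

For the second bound, twirl each output pair into a Werner state. Each then has coherent information at least $1-H(\gamma)-\gamma\log_23$. By strong subadditivity, the joint coherent information is at least the sum over pairs. By convexity it is at most $W$, since the output is a mixture of pure states of Schmidt rank at most $2^W$.
\end{proof}

For small $p$, Eq.~(\ref{eq:main}) is therefore optimal up to a constant factor, simultaneously in $k$, $R$, and $p$. The coefficient of $k$ approaches its optimal value of one as $\epsilon$ and $p$ tend to zero. Table~\ref{tab:compare} compares the schemes.

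\begin{table}[t]
\begin{tabular}{lcc}
\hline\hline
Scheme & Dimension & Cross-section\\
\hline
Cluster state \cite{Stephens,Choe} & 3 & $O(k\log^2R)$\\
Harley and K\"onig \cite{Harley} & 2 & $k\,\mathrm{poly}(\log R)$\\
Theorem~\ref{thm:main} & 2 & $(1+\epsilon)k+O(\log R)$\\
\hline
Lower bound & any & $\Omega(k+\log R)$\\
\hline\hline
\end{tabular}
\caption{Nodes per cross-section used to create $k$ pairs over distance $R$ in constant time, with nodes of fixed size and a fixed error rate. The first two rows refer to $k$ parallel copies of a single-pair scheme.}
\label{tab:compare}
\end{table}

\section{Node requirements}
\label{NR}

Beyond the fixed number of qubits used for multiplexing and purification, a node needs three qubits, Clifford gates, and measurement. Its program is fixed in advance, and intermediate nodes store qubits for a bounded number of round trips between neighbors. These are the kinds of operation envisaged for the hybrid spin and superconductor node of Ref.~\cite{Stephens}.

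The construction also covers two other settings. First, place the three qubits of each node side by side in its row, with the qubit for the vertical link in the middle. This gives a constant-depth, nearest-neighbor circuit on a $W\times3R$ array of single qubits, which is the setting of Ref.~\cite{Harley}. Second, regard each column as one repeater station. This gives a constant-latency chain with $O(k+\log R)$ qubits per station and geometrically local gates. For $k=1$ it closes the gap between the upper and lower bounds of Ref.~\cite{Choe}.

\section{Discussion}

Restricting a network to a plane, to noisy nodes of fixed size, and to a single round costs only a constant factor in width. When $k\gg\log R$ and the noise is weak, nearly every row of the network delivers a Bell pair in every round.

The improvement is asymptotic. We have not optimized the constants, and the proven threshold is many orders of magnitude below the simulated threshold of Ref.~\cite{Stephens}. We make no claim of an advantage at the error rates and distances considered there. The circuits are also obtained by random choice, although each choice succeeds with probability at least $1/2$ and can be verified by examining $2^{O(N)}=\mathrm{poly}(R)$ faults.

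Two questions follow. One is whether structured inner codes can give the same scaling with a practical threshold. The other is how the best ratio $k/W$ depends on $p$ when the size of the nodes is fixed.

\end{document}
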